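\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vca}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\MM}{\overline{m}}
\newcommand{\mm}{\underline{m}}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}

\title[Sums of translates on the torus]{A short proof of the minimax theorem for sums of translates on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farkas, Nagy and R\'ev\'esz considered the problem of placing nodes $y_0=0,y_1,\dots,y_n$ on the torus so as to minimize the maximum of $\sum_j K_j(\cdot-y_j)$, where the $K_j$ are strictly concave kernels that may all be different. They proved that optimal nodes are distinct, that the maxima on the $n+1$ arcs between them are equal, and that for their ordering the minimax and maximin values agree.

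We give a short, self-contained proof under the same hypotheses. All three assertions are read off from one supporting plane inequality. The only tools are concavity in one variable, compactness and a dimension count.

MSC2020 Primary: 49J35. Secondary: 26A51, 90C47.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorem reproved in this note grew out of a conjecture of Ambrus, Ball and Erd\'elyi \cite{ABE} about potentials on the circle $\TT=\RR/2\pi\ZZ$. As in \cite[Section 2]{FNR}, a \emph{kernel} is a $2\pi$-periodic function $K:\RR\to[-\infty,\infty)$ which is finite and concave on $(0,2\pi)$ and satisfies
\[
K(0)=\lim_{t\downarrow0}K(t)=\lim_{t\uparrow2\pi}K(t).
\]
We call it \emph{strictly concave} if it is so on $(0,2\pi)$. Given kernels $K_0,\dots,K_n$, $n\ge1$, and \emph{nodes} $y_0:=0$ and $\yy=(y_1,\dots,y_n)$, put
\[
F(\yy,t):=\sum_{j=0}^nK_j(t-y_j),\qquad M:=\inf_{\yy\in\TT^n}\sup_{t\in\TT}F(\yy,t).
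\]
The conjecture said that equidistant nodes are optimal when all the kernels are the same. It was verified for $-|e^{it}-1|^{-2}$ in \cite{ABE} and for $-|e^{it}-1|^{-4}$ by Erd\'elyi and Saff \cite{ES}. The general even kernel was treated in \cite{HKS}.

\begin{thm}[Hardin, Kendall, Saff]\label{thm:HKS}
If $K_0=\dots=K_n$ is an even kernel, then $M$ is attained at the nodes $y_j=2\pi j/(n+1)$. If the kernel is strictly concave, then these are the only optimal nodes, up to their order.
\end{thm}

For unequal kernels the property that survives is \emph{equioscillation}: the maxima of $F$ between consecutive nodes are all equal. Fenton \cite{Fenton} had established this on an interval, for translates of one kernel plus a fixed concave function. On the torus, Farkas, Nagy and R\'ev\'esz allowed each node to have its own kernel. Their main result \cite[Theorems 1.3 and 11.1]{FNR} is the following, where $D_\pm$ denote one-sided derivatives.

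\begin{thm}[Farkas, Nagy, R\'ev\'esz]\label{thm:main}
Let $K_0,\dots,K_n$ be strictly concave kernels. Assume that all of them belong to $\mathrm C^1(0,2\pi)$, or that each of them satisfies
\begin{equation}\label{eq:cusp}\tag{$\infty'$}
\lim_{t\downarrow0}D_+K_j(t)=\infty\quad\text{or}\quad\lim_{t\uparrow2\pi}D_-K_j(t)=-\infty.
\end{equation}
Then the infimum $M$ is attained, and every $\ww\in[0,2\pi)^n$ attaining it has the following properties.
\begin{abc}
\item The nodes $0,w_1,\dots,w_n$ are pairwise different, and
\[
m_0(\ww)=\dots=m_n(\ww)=M,
\]
where $m_j(\yy)$ is the maximum of $F(\yy,\cdot)$ on the arc from $y_j$ to the next node in the counterclockwise direction.
\item If $S$ is the set of all $\yy\in(0,2\pi)^n$ whose coordinates are in the same strict order as those of $\ww$, then
\[
\inf_{\yy\in S}\max_{j=0,\dots,n}m_j(\yy)=M=\sup_{\yy\in S}\min_{j=0,\dots,n}m_j(\yy).
\]
\item The Sandwich Property holds on $S$: for all $\xx,\yy\in S$,
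\[
\min_{j=0,\dots,n}m_j(\xx)\le M\le\max_{j=0,\dots,n}m_j(\yy).
\]
\end{abc}
\end{thm}

The proof in \cite{FNR} rests on Sections 3 and 6--8 of that paper, which study the $m_j$ as functions of the nodes. It needs the continuity of the arc maxima and of their locations, also where nodes collide, and an analysis of degenerate arcs. A perturbation lemma then gives (a). For (b) and (c) it goes on to the strict concavity of the $m_j$, the existence of a maximin point, and a majorization argument. The later papers \cite{FNR2,FNR3,NR} admit very general external fields, but their minimax theorems concern multiples of a single kernel and do not contain Theorem \ref{thm:main}. We are not aware of another proof.

Our argument requires no regularity of the $m_j$, no separate treatment of colliding nodes and no maximin point. It looks only at the maximum points of the single function $F(\ww,\cdot)$. At each of them $F$ has a supporting plane that does not depend on $t$. Since $\ww$ is optimal, in every direction of $\RR^n$ one of these planes rises. This forces $n+1$ maximum points, which is (a). Reversing the direction, we see that towards any other $\xx\in S$ one of the planes falls, which gives (b) and (c).

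Several ingredients come from \cite{FNR}. Adding up supporting lines of the kernels, in order to lower up to $n$ maxima at once, is the idea of the Perturbation Lemma 6.2 there. That nodes are not maximum points is shown in Lemmas 3.8 and 6.3, and the step away from a competing node system occurs in Corollary 8.1. The simplification has two sources. We count maximum points instead of following arcs, and we use the supporting inequality on the whole region where it is valid, not only near the point of contact. For smooth $m_j$, Shi \cite{Shi} had derived equioscillation and the Sandwich Property by linear programming, under a Jacobian condition which can fail here \cite[Example 5.13]{FNR}. Finally, our compactness step is the usual one behind Danskin's theorem \cite{Danskin}, and our count is the classical fact that a positive spanning set of $\RR^n$ has at least $n+1$ elements; see Davis \cite{Davis}. None of these results is assumed below.

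Section \ref{sec:setting} fixes the notation, Section \ref{sec:planes} contains the only lemma, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:conseq}, which is not part of the proof, gives applications to arbitrary kernels and to equal kernels.

\section{The setting}\label{sec:setting}

We regard $F$ as a function on $\RR^n\times\RR$, periodic in each variable. It is continuous as a map into $[-\infty,\infty)$, and it is finite when $t$ is not a node modulo $2\pi$. Therefore
\[
\MM(\yy):=\max_{t\in[0,2\pi]}F(\yy,t)
\]
exists and is finite. Being a supremum of continuous functions, $\MM$ is lower semicontinuous, so it has a minimum on the compact torus $\TT^n$. Thus \emph{$M$ is finite and attained}.

A permutation $\sigma$ of $\{1,\dots,n\}$ defines the \emph{simplex}
\[
S_\sigma:=\{\yy\in\RR^n:0<y_{\sigma(1)}<\dots<y_{\sigma(n)}<2\pi\}.
\]
Put $\sigma(0):=0$, $\sigma(n+1):=n+1$ and $y_{n+1}:=2\pi$. For $\yy\in\overline{S_\sigma}$ and $j,k\in\{0,\dots,n\}$ we write
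\[
I_{\sigma(k)}(\yy):=[y_{\sigma(k)},y_{\sigma(k+1)}],\qquad
m_j(\yy):=\max_{t\in I_j(\yy)}F(\yy,t),\qquad
\mm(\yy):=\min_j m_j(\yy).
\]
Clearly $\MM(\yy)=\max_jm_j(\yy)$.

We use two elementary facts about a strictly concave kernel $K$.
\begin{enumerate}[(K1)]
\item If $u\in(0,2\pi)$, then $-\infty<D_+K(u)\le D_-K(u)<\infty$, and every $p$ between these two derivatives satisfies
\[
K(v)<K(u)+p(v-u)\qquad(v\in[0,2\pi],\ v\ne u).
\]
By periodicity the same is true with $(-2\pi,0)$ and $[-2\pi,0]$.
\item If $K(0)$ is finite, then $D_+K(0)\in(0,\infty]$ and $D_-K(0)\in[-\infty,0)$, because $K$ is strictly concave on $[0,2\pi]$ and $K(0)=K(2\pi)$. If moreover $K$ satisfies \eqref{eq:cusp}, then one of these two derivatives is infinite.
\end{enumerate}

\section{Supporting planes at maximum points}\label{sec:planes}

In this section we bound $F$ from above by an affine function of the nodes alone.

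\begin{lemma}\label{lem:plane}
Let the kernels be as in Theorem \ref{thm:main}, let $\ww\in[0,2\pi)^n$, and let $z\in[0,2\pi)$ satisfy $F(\ww,z)=\MM(\ww)$.
\begin{abc}
\item The point $z$ is none of the nodes $w_0=0,w_1,\dots,w_n$.
\item Let $C_z$ be the set of all $(\yy,t)\in\RR^n\times\RR$ such that, for $j=0,\dots,n$,
\[
t-y_j\in[0,2\pi]\ \text{ if }w_j<z,\qquad t-y_j\in[-2\pi,0]\ \text{ if }w_j>z.
\]
Then $C_z$ is a neighborhood of $(\ww,z)$, and there is a linear form $\ell_z$ on $\RR^n$ with
\begin{equation}\label{eq:plane}
F(\yy,t)<\MM(\ww)+\ell_z(\yy-\ww)\qquad\text{for }(\yy,t)\in C_z,\ \yy\ne\ww.
\end{equation}
\end{abc}
\end{lemma}

\begin{proof}
(a) Put $u_j:=z-w_j\in(-2\pi,2\pi)$. Since $F(\ww,z)$ is finite, so is every $K_j(u_j)$. By (K1) and (K2) the derivatives $p_j^+:=D_+K_j(u_j)>-\infty$ and $p_j^-:=D_-K_j(u_j)<\infty$ exist. As $z$ is a maximum point,
\begin{equation}\label{eq:fermat}
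\sum_{j=0}^np_j^+\le0\le\sum_{j=0}^np_j^-.
\end{equation}
In particular all $p_j^\pm$ are finite. Under \eqref{eq:cusp} this excludes $u_j=0$, by (K2). In the $\mathrm C^1$ case we have $p_j^+=p_j^-$ if $u_j\ne0$, and $p_j^+>p_j^-$ if $u_j=0$, so \eqref{eq:fermat} again shows that no $u_j$ vanishes.

(b) By (a), each $u_j$ is an interior point of the interval prescribed for $t-y_j$, so $C_z$ is a neighborhood of $(\ww,z)$. Also $p_j^+\le p_j^-$, and by \eqref{eq:fermat} we can choose $p_j\in[p_j^+,p_j^-]$ with $\sum_{j=0}^np_j=0$. For $(\yy,t)\in C_z$, (K1) gives
\[
K_j(t-y_j)\le K_j(u_j)+p_j(t-z)-p_j(y_j-w_j)\qquad(j=0,\dots,n),
\]
with equality only if $y_j-w_j=t-z$. Since $y_0-w_0=0$, equality for all $j$ would force $\yy=\ww$. When we add the inequalities, the terms with $t-z$ cancel, and we get \eqref{eq:plane} with $\ell_z(\vca):=-\sum_{j=1}^np_ja_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

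We saw in Section \ref{sec:setting} that $M$ is attained. Fix any $\ww\in[0,2\pi)^n$ with $\MM(\ww)=M$, and let
\[
Z:=\{z\in[0,2\pi):F(\ww,z)=M\}.
\]
For each $z\in Z$ take $C_z$ and $\ell_z$ from Lemma \ref{lem:plane}.

\medskip\noindent\emph{Step 1. For every $\vca\in\RR^n\setminus\{\mathbf0\}$ there is $z\in Z$ with $\ell_z(\vca)>0$.}

By the definition of $M$, for each $k\ge1$ there is $t_k\in[0,2\pi]$ with $F(\ww+\vca/k,t_k)\ge M$. Along a subsequence $t_k\to z$, and by continuity $z$ is a maximum point of $F(\ww,\cdot)$. Lemma \ref{lem:plane}~(a) and periodicity exclude $z=2\pi$, so $z\in Z$. For large $k$ in the subsequence we have $(\ww+\vca/k,t_k)\in C_z$, and \eqref{eq:plane} yields
\[
M\le F(\ww+\vca/k,t_k)<M+\ell_z(\vca)/k.
\]

\medskip\noindent\emph{Step 2. Proof of {\rm(a)}.}

Suppose that $Z$ has at most $n$ points. Then some $\vca\ne\mathbf0$ is annihilated by all but at most one of the forms $\ell_z$, since this means at most $n-1$ linear equations. Replacing $\vca$ by $-\vca$ if necessary, we get $\ell_z(\vca)\le0$ for all $z\in Z$, contrary to Step 1. So $Z$ has at least $n+1$ points.

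On the other hand, $Z$ contains no node, and it has at most one point in each open arc between consecutive distinct nodes, because $F(\ww,\cdot)$ is strictly concave there. Hence there are $n+1$ such arcs, and each of them meets $Z$. In other words, the nodes are pairwise different, $\ww$ lies in a simplex $S$, and $Z=\{z_0,\dots,z_n\}$ with $z_j$ interior to $I_j(\ww)$. In particular $m_j(\ww)=M$ for all $j$.

\medskip\noindent\emph{Step 3. Proof of {\rm(b)} and {\rm(c)}.}

Let $\xx\in\overline S$, $\xx\ne\ww$. Step 1 with $\vca=\ww-\xx$ gives an index $j$ with $\ell_{z_j}(\xx-\ww)<0$. Let $t\in I_j(\xx)$. The nodes of $\xx$ and $\ww$ are ordered alike, so $w_i<z_j$ implies $0\le x_i\le t\le2\pi$, while $w_i>z_j$ implies $0\le t\le x_i\le2\pi$. Thus $(\xx,t)\in C_{z_j}$, and \eqref{eq:plane} gives
\begin{equation}\label{eq:strict}
\mm(\xx)\le m_j(\xx)\le M+\ell_{z_j}(\xx-\ww)<M.
\end{equation}
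Together with $\mm(\ww)=M$, this shows that $\mm\le M$ on $\overline S$. We have $\MM\ge M$ everywhere by definition, and both bounds are attained at $\ww\in S$. This proves (b) and (c).\qed

\section{Some consequences}\label{sec:conseq}

We first note that the proof also gives uniqueness, and then we drop the extra hypotheses on the kernels.

\begin{remark}
In the situation of Theorem \ref{thm:main},
\[
\mm(\xx)<M<\MM(\xx)\qquad\text{for all }\xx\in\overline S\setminus\{\ww\}.
\]
The first inequality is \eqref{eq:strict}. If the second failed, then part (a) applied to $\xx$ would give $\xx\in S$ and $\mm(\xx)=M$, contradicting the first. So $\ww$ is the only minimax point, the only maximin point and the only equioscillation point in $\overline S$; compare \cite[Proposition 8.4]{FNR}.
\end{remark}

The passage to general kernels uses the same approximation as \cite[Example 11.2]{FNR}.

\begin{corollary}\label{cor:general}
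For arbitrary kernels $K_0,\dots,K_n$ there are a simplex $S$ and a point $\ww\in\overline S$ such that $m_0(\ww)=\dots=m_n(\ww)=M$ and $\mm\le M$ on $\overline S$.
\end{corollary}

\begin{proof}
Let $L$ be the kernel equal to $\sqrt{t(2\pi-t)}$ on $[0,2\pi]$. The kernels $K_j+L/k$ are strictly concave and satisfy \eqref{eq:cusp}. We mark the objects belonging to them by $(k)$. With $\varepsilon_k:=(n+1)\pi/k$ we have $F\le F^{(k)}\le F+\varepsilon_k$, hence $M\le M^{(k)}\le M+\varepsilon_k$.

Apply Theorem \ref{thm:main} for each $k$. Along a subsequence the optimal points $\ww^{(k)}$ lie in one simplex $S$ and converge to some $\ww\in\overline S$, and the maximum points $z_j^{(k)}$ converge to some $z_j\in I_j(\ww)$. Letting $k\to\infty$ in
\[
F(\ww^{(k)},t)\le M+\varepsilon_k\quad(t\in\RR),\qquad F(\ww^{(k)},z_j^{(k)})\ge M-\varepsilon_k,
\]
we obtain $m_j(\ww)=M$. Finally, by Step 3 we have $\mm\le\mm^{(k)}\le M+\varepsilon_k$ on $\overline S$, so $\mm\le M$ there.
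\end{proof}

For equal kernels we recover \cite[Corollary 12.1 (a)]{FNR}, and with it the optimality statement of Theorem \ref{thm:HKS}.

\begin{corollary}
Let $K_0=\dots=K_n$ be any kernel, even or not, and let $\ee$ be given by $e_j=2\pi j/(n+1)$. Then $\mm(\xx)\le\MM(\ee)\le\MM(\yy)$ for all node systems $\xx,\yy$.
\end{corollary}

\begin{proof}
Relabeling the nodes does not change $F$, so Corollary \ref{cor:general} gives $\mm\le M$ on every closed simplex. The function $F(\ee,\cdot)$ has period $2\pi/(n+1)$, whence $M\le\MM(\ee)=\mm(\ee)\le M$.
\end{proof}

\end{document}
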